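\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{capt}{The Capture Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Gluing polynomials along the circle by direct iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and Zhang showed that two non-renormalizable polynomials with
super-attracting fixed points of equal degree can be glued, along the
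boundaries of the immediate basins, into a unique rational map which depends
continuously on the pair. We give a simpler proof. It uses no closing lemma,
no characterization theorem of Thurston type, no earlier case of the gluing
theorem, and no analysis of invariant line fields. The main step is a
length--area estimate which confines the pull-back iteration to a compact
family depending only on the degrees.
\end{abstract}

\maketitle

\section{Introduction}

A rational map is often best understood as a combination of simpler maps.
Mating, tuning and intertwining are the classical instances
\cite{Tan,DH1,EY}. In the construction studied here, a super-attracting basin
is removed from each of two polynomials, and the remainders are joined along
their boundary circles. Zhang \cite{Zh} deduced from Thurston's theorem
\cite{DH2} that this gives a rational map when the polynomials are
post-critically finite; see \cite{Wu} for further work on that case. Wu and
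Zhang \cite{WZ} extended the result to non-renormalizable polynomials. Our
purpose is to give a simpler proof of their theorem.

\subsection{Statement of the main result}
Fix $d_1,d_2>d_0\ge2$ and put $d=d_1+d_2-d_0$. Let $\mathcal N_{d_i,d_0}$ be
the space of polynomials $f$ of degree $d_i$ such that
\begin{itemize}
\item the Julia set $J_f$ is connected and there is no indifferent cycle;
\item $0$ is a fixed point of local degree $d_0$, and no other critical orbit
meets its immediate basin $D_f$;
\item the critical points in $J_f$ are non-renormalizable (see \S3).
\end{itemize}
The bounded Fatou components of $f$ are Jordan domains \cite{RY}. A
\emph{marking} of $f$ is a choice of one of the $d_0-1$ B\"ottcher maps
$b_f:\overline{D_f}\to\overline\D$. Marked polynomials converge if their
coefficients and the numbers $b_f'(0)$ do. Put
\[
\Gamma_f=\partial D_f,\qquad X_f=\C\setminus\bigcup_{n\ge0}f^{-n}(D_f),\qquad
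\Omega_f=X_f\setminus J_f .
\]
Let $\mathcal R_d$ be the space of rational maps
\begin{equation}\label{form}
G(z)=\gamma z^{d_2}\,
\frac{(z-\alpha_1)\cdots(z-\alpha_{d_1-d_0})}{(z-\beta_1)\cdots(z-\beta_{d_2-d_0})},
\qquad \gamma,\alpha_i,\beta_j\ne0,\quad \alpha_i\ne\beta_j,
\end{equation}
modulo conjugation by scalings. We call $G$ a \emph{geometric gluing} of the
marked polynomials $f$ and $g$ if there are topological embeddings
$\phi:X_f\to\C$ and $\psi:X_g\to\C$, holomorphic on $\Omega_f$ and $\Omega_g$,
such that
\[
\phi\circ f=G\circ\phi,\qquad \psi\circ g=G\circ\psi,\qquad
\phi(\infty)=\infty,\qquad\psi(\infty)=0,
\]
and $\phi(x)=\psi(y)$ exactly when $x\in\Gamma_f$, $y\in\Gamma_g$ and
$b_f(x)b_g(y)=1$. Then $\phi$ and $\psi$ carry the two basins of infinity onto
the immediate basins of $\infty$ and $0$ for $G$. The boundaries of these are
$\phi(J_f)$ and $\psi(J_g)$, and their intersection is the Jordan curve
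$\phi(\Gamma_f)=\psi(\Gamma_g)$. Thus $G$ is a simultaneous uniformization of
$f$ and $g$ in the sense of \cite{WZ}.

\begin{main}[Wu--Zhang]
Every marked pair $(f,g)\in\mathcal N_{d_1,d_0}\times\mathcal N_{d_2,d_0}$ has
exactly one geometric gluing $\mathcal G(f,g)\in\mathcal R_d$, and the map
$\mathcal G$ is continuous.
\end{main}

\subsection{Remarks on the definition}
We have made explicit two conventions under which uniqueness is proved in
\cite{WZ}. First, one of the $d_0-1$ identifications of $\Gamma_f$ with
$\Gamma_g$ is fixed, as in \cite[\S2]{WZ}. This is the role of the markings.
Second, the conjugacies are holomorphic also on the basins of any further
attracting cycles, as in \cite[\S6.2]{WZ}. If there are no such cycles this
asks nothing. If there are, uniqueness is false without it, since a
quasiconformal deformation of $G$ in such a basin can change the multiplier.

\subsection{Strategy of the proof}
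In \cite{WZ} the attracting cycles are made super-attracting by surgery, and a
closing lemma turns $f$ and $g$ into post-critically finite topological
polynomials. These are realized by Thurston's theorem and glued by Zhang's
theorem. One then proves compactness, identifies the limit by means of puzzles,
and excludes invariant line fields. We keep the plan of approximating and
identifying the limit by puzzles, and make three changes.

First, we push each critical value in the Julia sets to a nearby preimage of
the marked fixed point (\S4). No orbit has to be closed, and the attracting
cycles are left as they are.

Second, we realize the perturbed map directly (\S5). Because the gluing circle
is invariant, an arc from $0$ to $\infty$ has $d_0^n$ lifts of order $n$ that
again join $0$ to $\infty$. A length--area estimate on these lifts keeps the
pull-back iteration in a fixed compact family $\K$, and Koebe's theorem then
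makes it converge.

Third, the same family $\K$ serves for existence, continuity and uniqueness
(\S7). The gluings of a given pair form a compact set in which any two points
lie on a holomorphic disk, so there is only one.

The one deep tool is the theorem of Kozlovski and van Strien on box mappings
\cite{KS,CDKS}. It rests on the a priori bounds of \cite{KSS,KL}, which
\cite{WZ} also uses, and it makes no assertion about the existence of rational
maps. We check its hypotheses in \S6, along the lines of \cite{KS,DS}.

Several other ideas are borrowed. Lifting an arc to keep zeros away from poles,
and discarding rays that land badly in the limit, come from \cite[\S5]{WZ}.
Extremal length along a Cantor set of rays appears in Kahn's thesis \cite{Ka}.
Proving convergence of the pull-back iteration by decay of area is due to
Rivera-Letelier \cite{RL}; see also \cite{SW}. Step~1 of
Proposition~\ref{hyp} resembles the argument for interval maps in \cite{MS}.
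The use of compactness to rule out deformations goes back to Sullivan and to
\cite{DH1}. General realization criteria for hyperbolic coverings are given in
\cite{CT,ZJ}, but we do not need them.

\section{The topological gluing}

Extend $b_f$ to a homeomorphism $\chi_f$ of $\C$ fixing $\infty$, and put
$\hat f=\chi_f f\chi_f^{-1}$. Define $\hat g$ likewise. The \emph{topological
gluing} is the branched covering of degree $d$ given by
\begin{equation}\label{top}
F(z)=\hat f(z)\quad(|z|\ge1),\qquad F(z)=1/\hat g(1/z)\quad(|z|\le1).
\end{equation}
We identify $X_f$ and $X_g$ with their images under $\chi_f$ and $1/\chi_g$.
They meet along the unit circle $\T$. The components of the complement of
$X=X_f\cup X_g$ are called \emph{holes}. The closure of a hole is mapped
homeomorphically onto the closure of a hole or of a hemisphere.

A \emph{trap} for a branched covering $E$ is a finite union $S$ of disjoint
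closed Jordan disks with $E(S)\subset\inte S$. Its \emph{basin} is
$\B=\bigcup_nE^{-n}(S)$.

\begin{defi}
A \emph{model} is an orientation-preserving branched covering $E$ of degree
$d$, with a trap $S$ disjoint from $\T$ and a complex structure on $\B$ for
which $E$ is holomorphic and $\partial S$ is smooth, such that:
\begin{enumerate}
\item $E(z)=z^{d_0}$ on $\T$, the only preimage of $\infty$ outside $\D$ is
$\infty$, and the only preimage of $0$ in $\overline\D$ is $0$;
\item $E$ has local degrees $d_1$ and $d_2$ at $\infty$ and $0$; in B\"ottcher
coordinates $\zeta_\infty,\zeta_0$, two of the disks are
$S_\infty=\{|\zeta_\infty|\ge e\}$ and $S_0=\{|\zeta_0|\le1/e\}$, and they
contain no post-critical points except their centers;
\item every cycle of disks has a critical point in its interior.
\end{enumerate}
The model is \emph{hyperbolic} if all critical values lie in $\inte S$. A map
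$h$ is \emph{normalized} if $h(0)=0$ and $h/\zeta_\infty\to1$ at $\infty$. A
\emph{realization} of $E$ is a pair $(G,h)$, where $G$ has the form
\eqref{form} and $h:\C\to\C$ is a normalized continuous map, injective and
holomorphic on $\B$, with $Gh=hE$. This forces $\gamma=1$.
\end{defi}

The map $F$ is a model. Besides $S_\infty$ and $S_0$, its trap has one large
hyperbolic disk in each bounded periodic component of $\Omega_f$ and
$\Omega_g$, whose interior contains all critical and post-critical points of
that component. The complex structure is pulled back from
$\Omega_f\cup\Omega_g$.

A \emph{crossing} for a model is a path from $0$ to $\infty$ which meets $\T$
exactly once and avoids the post-critical points except at its ends.

\begin{lema}\label{cross}
Each of the $d$ lifts of a crossing starts at $0$ or ends at $\infty$. The
$d_0$ lifts which meet $\T$ are crossings.
\end{lema}

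\begin{proof}
A lift which misses $\T$ stays in one hemisphere, so (1) applies. Any other
lift meets $\T$ once, since $\T$ is invariant. At that point $E$ is a local
homeomorphism preserving the two sides of $\T$. So the lift passes from the
inside to the outside, and by (1) it runs from $0$ to $\infty$.
\end{proof}

\section{Puzzle structure}

\begin{defi}
A \emph{puzzle} for a rational map or model $R$ is a forward invariant set $T$
made of a smoothly bounded trap $S$ and finitely many disjoint arcs, called
\emph{joints}, such that:
\begin{itemize}
\item each joint runs outside $\inte S$ between two disks, and consists of two
smooth periodic rays in the basin and their common landing point, its
\emph{vertex}, which is repelling if $R$ is rational;
\item no critical orbit meets $\partial S$ or a joint;
\item the complementary components of $T_n=R^{-n}(T)$, called the \emph{pieces
of depth $n$}, are Jordan domains.
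\end{itemize}
\end{defi}

Preimages of joints and vertices keep these names. We write $P_n(x)$ for the
piece of depth $n$ containing $x$. A \emph{nest} is a decreasing sequence
$(P_n)$ of pieces, one of each depth. Its \emph{impression}
$\bigcap\overline{P_n}$ is connected and misses the basin. The puzzle
\emph{shrinks} if every impression is a point. By K\"onig's lemma the diameters
of the pieces then tend to zero uniformly. The puzzle is
\emph{non-renormalizable} if no critical point has a periodic nest. As in
\cite[\S3.1]{WZ}, the hypothesis on $f$ and $g$ is that their puzzles, formed
with external rays and with internal rays for all attracting cycles, are
non-renormalizable.

\subsection{Puzzles for the polynomials}
As a trap $S^f$ for $f$ take the disks of $S$ in $\Omega_f$ together with
$\{|b_f|\le1/e\}$. For a periodic Fatou component $U$, the map
$f:U\setminus f^{-1}(S^f)\to f(U)\setminus S^f$ is a covering of annuli.
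Pulling back from fundamental annuli gives smooth coordinates
$(x,y)\in\mathbb R/\mathbb Z\times(0,1]$ on each $U\setminus\inte S^f$, in
which $f(x,y)=(\deg(f|_U)\,x,2y)$ for $y\le1/2$. In $D_f$ and the basin of
infinity we let $x$ be the B\"ottcher angle. The \emph{rays} are the curves
$x=\text{const}$, parametrized by $y$.

Let $R$ be any rational map with finitely many cycles of attracting components
that carry such coordinates. Two classical facts on external rays hold for its
rays, with the same proofs \cite[\S18]{Mi}, \cite[Appendix B]{GM}.
\begin{itemize}
\item[(R1)] A periodic ray lands at a repelling or parabolic point. Periodic
rays with a common landing point have the same period.
\item[(R2)] Let $R_n\to R$, and let $r_n:(0,1]\to\C$ be paths with
$R_n^q(r_n(y))=r_n(2^qy)$ which converge locally uniformly to a ray landing at
a repelling point. Then the convergence is uniform, and for large $n$ the path
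$r_n$ lands at the continuation of that point.
\end{itemize}

\begin{lema}\label{generic}
Among these components let $U$ have period $p$ and let $B\ne U$ be fixed. For
every large prime $\ell$, the rays of period $p\ell$ land at repelling points
lying on no critical orbit. If two of them, one in $U$ and one in $B$, land at
the same point $z$, then $z$ has exact period $p\ell$.
\end{lema}

\begin{proof}
Only finitely many periodic points are parabolic, lie on a critical orbit, or
have period dividing $p$. Only finitely many points are accessible from three
of the components, because $K_{3,3}$ is not planar. By (R1), rays of large
period avoid all these points. Now the period $q$ of $z$ divides $p\ell$ but
not $p$, so $\ell\mid q$. Also $z$ is accessible from $B$, $U$ and $R^q(U)$, so
$p\mid q$.
\end{proof}

For each cycle of bounded Fatou components of $f$, of period $p$ say, choose a
large prime $\ell$ and a cycle of rays of period $p\ell$. A cycle of external
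rays lands at the same points \cite[\S18]{Mi}, and by Lemma~\ref{generic} we
obtain disjoint joints. Together with $S^f$ they form a set $T^f$. Each $T^f_n$
is connected, since $f^{-1}(\infty)=\{\infty\}$. The two sides of a joint lie
in different pieces at depth $0$, hence at every depth. So the pieces are
Jordan domains and $T^f$ is a puzzle.

\subsection{Puzzles for the topological gluing}
Construct $T^g$ in the same way. In $D_g$ use the negatives of the angles used
in $D_f$, and otherwise use a new prime for every cycle. Put
\[
T=(T^f\cap X_f)\cup(T^g\cap X_g).
\]
The external rays that were joined to $D_f$ and $D_g$ now pair up into joints
from $S_0$ to $S_\infty$, so $T$ is connected and contains a crossing. If $T_n$
is connected, each component of $T_{n+1}$ contains a preimage of $\infty$, and
hence contains $0$ or $\infty$ by Lemma~\ref{cross}. So all $T_n$ are
connected, and as before $T$ is a puzzle for $F$.

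Taking new primes each time, we fix an infinite sequence of triples
$(T,T^f,T^g)$ with disjoint sets of vertices. \emph{Almost all} will mean all
but finitely many.

\begin{lema}\label{sep}
Suppose $T^f$ and $T^g$ shrink. Let $x\ne y$ lie in $J_f\cup J_g$ and let $z$
be a vertex. Then some $T_n$ contains a Jordan curve which separates $x$ from
$y$ and misses $z$. In particular $T$ is non-renormalizable.
\end{lema}

\begin{proof}
By symmetry, either $x,y\in J_f$, or $x\in J_f\setminus\T$ and $y\in\D$. Work
in the plane of $\hat f$. Delete from $T^f_n$ the joints through $x$, $y$ and
$z$. In the second case delete also the disk and the joints that meet
$\overline\D$. For large $n$, the complementary component containing $x$ is
made of at most four pieces and is too small to contain $y$. Every joint has an
end on the disk around $\infty$. So $x$ and $y$ are separated by a Jordan curve
through two of the remaining joints and two disks.

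This curve consists of an arc in the basin of infinity and a crosscut of a
bounded Fatou component $U$, and $x,y\notin U$. If $U\subset\Omega_f$, the
curve lies in $T_n$. Otherwise $U$ is $\D$ or a hole. We then replace the
crosscut by the one in $T_n\cap\B$ with the same ends, which passes through
$S_0$ or its copy in $U$.

Finally, a critical point $c\notin\B$ of $F$ is a critical point of $f$ or $g$
in the Julia set. It is not periodic, so it is separated from each $F^p(c)$.
\end{proof}

\section{The capture lemma}

\begin{capt}
For every $\epsilon>0$ there is a hyperbolic model which is $\epsilon$-close to
$F$ and equals $F$ outside the $\epsilon$-neighborhood of the critical points
in $J_f\cup J_g$. Its trap contains the disks of $S$, with the same complex
structure.
\end{capt}

\begin{proof}
About each critical value $v\in J_f$ of $\hat f$ take a small round disk $V_v$.
The iterated preimages of $0$ accumulate on all of $J_f$. Choose such preimages
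$v'\in V_v\setminus\overline\D$, none on the orbit of another, and let $O$ be
the finite union of their orbits. Let $\eta$ be a homeomorphism supported in
$\bigcup V_v$ which fixes each point of $\hat f(O)$ and sends each $v$ to $v'$.

Let $c$ be a critical point over $v$, and let $W$ be the component of
$\hat f^{-1}(V_v)$ containing it. On $W$ replace $\hat f$ by
$\eta\hat f\eta'$, where $\eta'$ is as follows. If $c\notin\T$, then $W$ misses
$\overline\D$ and $\eta'$ is the identity. If $c\in\T$, the preimage in
$\overline W$ of the half-disk $\overline{V_v}\cap\overline\D$ under
$\eta\hat f$ is a union of disjoint half-disks missing $O$. One of them meets
$\partial W$ in the same arc as $\overline W\cap\overline\D$ does. Let $\eta'$
be a homeomorphism of $\overline W$, fixing the points of $\partial W$ and $O$,
which carries $\overline W\cap\overline\D$ onto this half-disk so that
$\eta\hat f\eta'=\hat f$ there.

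The new map equals $\hat f$ on $\overline\D\cup O$ and has no critical point on
$\T$. Each critical value $v$ has been replaced by $v'$, whose orbit enters
$\overline\D$ exactly at $0$. If the disks $V_v$ are small, the other critical
orbits are untouched. Treat $\hat g$ in the same way and glue by \eqref{top}.
All critical orbits now enter $\inte S$. It remains to add to $S$ small disks
about the finitely many post-critical points outside it.
\end{proof}

\section{Compactness and convergence}

Let $E$ be a model. Choose a homeomorphism $h_0$ of $\C$ which is the identity
on $\T$, equals $\zeta_0$ and $\zeta_\infty$ near $S_0$ and $S_\infty$, and is
conformal near the other disks. By uniformization there are normalized
homeomorphisms $h_1,h_2,\dots$ such that
\[
G_n=h_n\circ E\circ h_{n+1}^{-1}
\]
is rational. This is the \emph{pull-back iteration}. Each $G_n$ has the form
\eqref{form} with $\gamma=1$, and $h_n$ is conformal near $E^{-n}(S)$.

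Let $S^n_0$ and $S^n_\infty$ be the components of $E^{-n}(S)$ containing $0$
and $\infty$. By (2) they are disks to which $\zeta_0$ and $\zeta_\infty$
extend. They miss $\T$ and have no post-critical points except their centers.
A \emph{core} is what remains of a crossing when an initial part in $S_0$ and a
final part in $S_\infty$ are removed. By Lemma~\ref{cross},
\begin{equation}\label{end}
\text{every lift of a core has an endpoint in } S^1_0\cup S^1_\infty .
\end{equation}

\subsection{The compact family}
In this subsection the constants depend only on $d_0,d_1,d_2$.

\begin{lema}\label{length}
There is a constant $L$ such that every $h=h_n$ has the following property.
\begin{itemize}
\item[(L)] For every Borel conformal metric $\rho$ on $\C$ of area at most $1$,
there is a core whose image under $h$ has $\rho$-length at most $L$.
\end{itemize}
\end{lema}

\begin{proof}
We bound the mean length of a random core. For all but countably many
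$t\in\mathbb R/\mathbb Z$, the preimage under $h_0$ of the half-line of angle
$d_0^nt$ is a crossing. Let $c_t$ be its lift by $E^n$ through $e^{2\pi it}$.
The $c_t$ are crossings, disjoint except at their ends.

The parts of the curves $h_n(c_t)$ outside $h_n(S^n_0\cup S^n_\infty)$ are
lifts of the radial segments of $\{1/e<|z|<e\}$ by the rational map
$G_0\cdots G_{n-1}$. There are $d_0^n$ of them over each segment. By the
Cauchy--Schwarz inequality their mean $\rho$-length is at most $Cd_0^{-n/2}$.

On $S^n_\infty$ write $\zeta_\infty=\exp(d_1^{-n}+u+2\pi ix)$ with $u\ge0$.
There $c_t$ is a ray $x=\theta_n(t)$. The function $\theta_n$ is injective,
$\theta_0(t)=t$, and $d_1^k\theta_n(t)=\theta_{n-k}(d_0^kt)$ for $k\le n$. We
claim that for every open interval $I$,
\begin{equation}\label{holder}
|\theta_n^{-1}(I)|\le d_0|I|^\kappa,\qquad\kappa=\log d_0/\log d_1 .
\end{equation}
Indeed, if $|I|\le d_1^{-k}$ and $k\le n$, then multiplication by $d_1^k$ is
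injective on $I$. So multiplication by $d_0^k$ is injective on
$\theta_n^{-1}(I)$, and this set has measure at most $d_0^{-k}$. This settles
the case $|I|>d_1^{-n}$. Otherwise take $k=n$. The image then lies in $d_1^nI$,
so the measure is at most $d_0^{-n}d_1^n|I|\le|I|^\kappa$.

Now replace the ray by the spiral $x=\theta_n(t)+su$, where $s\in[0,1]$ and $t$
are independent and uniform. The result is still a crossing, and it lies in
$S_\infty$ for $u\ge1$. At height $u\in(0,1)$ the angle $x$ has density
\[
p(x,u)=u^{-1}\bigl|\theta_n^{-1}\bigl((x-u,x)\bigr)\bigr|\le d_0u^{\kappa-1},
\qquad\text{so}\qquad\iint p^2\,dx\,du\le d_0/\kappa .
\]
As $h_n$ is conformal on $S_\infty^n$, the Cauchy--Schwarz inequality bounds
the mean $\rho$-length of the image of the part $0\le u\le1$ by a constant. The
same argument applies in $S^n_0$.
\end{proof}

\begin{lema}\label{compact}
There is a compact family $\K$ of maps \eqref{form} with $\gamma=1$, depending
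only on the degrees, with the following property. Let $h,h'$ be normalized
homeomorphisms which satisfy \textup{(L)} and are conformal on
$S^2_0\cup S^2_\infty$. If $G=hEh'^{-1}$ is rational, then $G\in\K$. In
particular $G_n\in\K$ for $n\ge2$.
\end{lema}

\begin{proof}
By Koebe's theorem, $\{|z|>C\}\subset h(S_\infty)\subset\{|z|>1/C\}$, and
$h(S_0)$ lies between disks of radii $r/C$ and $Cr$ about $0$ for some bounded
$r$. Property (L), applied to the cylindrical metric on $\{Cr<|z|<1/C\}$,
bounds $r$ from below. The same holds for $h'$. The zeros $\alpha_i$ and poles
$\beta_j$ lie outside $h'(S^2_0\cup S^2_\infty)$. Hence there is $\delta>0$
such that they have spherical distance at least $\delta$ from
$h'(S^1_0\cup S^1_\infty)$, and such that $h(S_0)$ and $h(S_\infty)$ are at
least $2\delta$ apart. It remains to keep the zeros away from the poles.

Suppose that along a sequence of such maps all zeros and poles converge, and
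$\alpha_1,\beta_1\to z_0$. On a punctured neighborhood of $z_0$ the maps
converge to a rational map. Let $w_0$ be its value at $z_0$, and let $N$ be the
spherical disk of radius $\epsilon$ about $w_0$. If the $h$-image of a core
meets $N$, it crosses the annulus of radii $\epsilon$ and $\delta$ about $w_0$.
So by (L), for a fixed small $\epsilon$, each member of the sequence has a core
$c$ with $h(c)\cap N=\emptyset$.

Take a disk $\Delta$ about $z_0$, of diameter less than $\delta$, such that
eventually $G(\partial\Delta)\subset N$. All points outside $N$ have the same
number of preimages in $\Delta$. This number is positive, because $\Delta$
contains both a zero and a pole. Hence a whole lift of $h(c)$ lies in $\Delta$.
But $\Delta$ misses $h'(S^1_0\cup S^1_\infty)$, contrary to \eqref{end}.
\end{proof}

\subsection{The hyperbolic case}

\begin{prop}\label{hyp}
Every hyperbolic model $E$ has a realization $(G,h)$ with $G\in\K$.
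\end{prop}

\begin{proof}
Constants may now depend on $E$, but not on $n$.

\emph{Step 1: the disks keep a definite size.} For a disk $D$ of $S$, let
$\delta_n(D)$ be the spherical diameter of $h_n(D)$, and let $D'$ be the disk
containing $E(D)$. By Koebe's theorem, the diameter of
$G_n(h_{n+1}(D))=h_n(E(D))$ is comparable to $\delta_n(D')$. Since $\K$ is
compact,
\begin{equation}\label{size}
\delta_n(D')\le C\delta_{n+1}(D),\qquad
\delta_n(D')\le C\delta_{n+1}(D)^2\ \text{ if $D$ contains a critical point.}
\end{equation}
If $D$ has period $p$, then (3) gives
$\delta_{n+p}(D)\ge C^{-1}\delta_n(D)^{1/2}$. So $\delta_n(D)$ is bounded below
for the periodic disks, and then by \eqref{size} for all disks.

\emph{Step 2: the area decays.} Put $Y=\C\setminus\inte S$ and $Y_j=E^{-j}(Y)$.
The sets $h_k(Y)$ are connected and uniformly bounded. By Step~1 and Koebe's
theorem, they keep a definite distance from the $h_k$-images of the
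post-critical points, and $h_k(Y\setminus Y_1)$ contains a disk of definite
radius. For $k\le n$ consider the rational map $R=h_kE^{n-k}h_n^{-1}$ and the
function
\[
\sigma_{k,n}(w)=\sum_{R(z)=w}|R'(z)|^{-2},\qquad w\in h_k(Y).
\]
All branches of $R^{-1}$ are univalent on a disk of definite radius about $w$.
So Koebe's theorem gives $\max\sigma_{k,n}\le C\min\sigma_{k,n}$. Integrating
over $h_k(Y)$ and $h_k(Y\setminus Y_1)$, we find $\lambda<1$ with
$\area h_n(Y_{n-k+1})\le\lambda\area h_n(Y_{n-k})$. Therefore
\begin{equation}\label{decay}
\area h_n(Y_n)\le C\lambda^n,\qquad\sigma_{0,n}\le C\lambda^n .
\end{equation}

\emph{Step 3: the maps $h_n$ converge.} Choose an isotopy relative to $S$ from
the identity to a homeomorphism $\iota$ for which $h_1\iota h_0^{-1}$ is a
diffeomorphism. Lift it by $E^n$ to an isotopy from the identity to $\iota_n$.
Then $\xi_n=h_{n+1}\iota_nh_n^{-1}$ satisfies
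$(G_1\cdots G_n)\,\xi_n=\xi_0\,(G_0\cdots G_{n-1})$. So $\xi_n$ is
quasiconformal with the dilatation bound of $\xi_0$, and conformal off
$h_n(Y_n)$. It fixes $0$ and is tangent to the identity at $\infty$. By the
standard estimate for the Beltrami equation \cite[Chapter V]{Ah}, there is
$p>2$ with
\[
|\xi_n(z)-z|\le C\bigl(\area h_n(Y_n)\bigr)^{1/p}\le C\lambda^{n/p}.
\]
The $h_0$-images of the tracks of the isotopy in $Y$ are homotopic in $h_0(Y)$,
with fixed ends, to paths of bounded length. Lifting these paths and using the
bound on $\sigma_{0,n}$ gives $|h_n\iota_n-h_n|\le C\lambda^{n/2}$. Since
$h_{n+1}\iota_n=\xi_nh_n$, we obtain $|h_{n+1}-h_n|\le C\lambda^{n/p}$.

Thus $h_n$ converges uniformly to a map $h$, and $Gh=hE$ for any limit $G\in\K$
of the $G_n$. On $\B$ the map $h$ is holomorphic. It is nowhere locally
constant there by Step~1, so it is injective on $\B$ by Hurwitz's theorem.
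\end{proof}

\section{Non-renormalizable rational maps}

We use the following case of \cite[Theorem 6.1]{CDKS}, which is the precise
form of \cite[Theorem 1.4]{KS}.

\begin{thm}[Kozlovski--van Strien]\label{box}
Let $\V\subset\mathbb C$ be a finite union of Jordan domains with disjoint
closures. Let $\U$ be a union of Jordan domains whose closures are disjoint and
lie in $\V$. Let $\Phi:\U\to\V$ be holomorphic, have finitely many critical
points, and map each component of $\U$ properly onto a component of $\V$.
Assume:
\begin{itemize}
\item[(B1)] each component of $\U$ has a point whose orbit leaves $\U$;
\item[(B2)] the moduli of the annuli $V\setminus\overline U$, for components
$U\subset V$ of $\U$ and $\V$, are bounded below;
\item[(B3)] for each $n$, the points whose orbits stay in $\U$ and avoid the
critical components of $\Phi^{-n}(\V)$ form a set of zero area;
\item[(B4)] no iterate of $\Phi$ has a polynomial-like restriction with
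connected Julia set.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(i)] If the orbit of $x$ stays in $\U$, the components of $\Phi^{-n}(\V)$
containing $x$ shrink to $x$.
\item[(ii)] Let $\Theta$ be a homeomorphism of $\C$ conjugating $\Phi$ to
another such map $\Phi'$. If a quasiconformal homeomorphism of $\C$ agrees with
$\Theta$ on $\overline\V\setminus\U$ and at the critical points, then some
quasiconformal conjugacy from $\Phi$ to $\Phi'$ agrees with $\Theta$ on
$\V\setminus\U$.
\end{itemize}
\end{thm}

In the terms of \cite{CDKS}, (B1)--(B3) make $\Phi$ dynamically natural and
(B4) makes it non-renormalizable. In (ii) the conjugacy $\Theta$ supplies the
combinatorial equivalence.

Throughout this section, $R$ is a rational map with an infinite sequence of
non-renormalizable puzzles, which have a common trap containing $\infty$ and
disjoint sets of vertices.

\subsection{The size of the pieces}

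\begin{lema}\label{vertex}
An impression $K$ which contains a vertex $z$ is a point.
\end{lema}

\begin{proof}
Applying an iterate, we may assume that $z$ is periodic. Then so is the nest
$(P_n)$, say with period $q$. By non-renormalizability,
$R^q:P_{n+q}\to P_n$ is univalent for large $n$. Its inverse $\tau$ extends to
$\overline{P_n}$, and $\tau(K)=K$. The finite set
$K\cap\partial P_n=K\cap T_n$ consists of vertices and is permuted by $R^q$.
Replacing $q$ by a multiple, we may assume that they are repelling fixed points
of $R^q$. Under $\tau$ each of them attracts the nearby points of
$\overline{P_n}$, and so by Vitali's theorem attracts all of $P_n$ locally
uniformly. Hence $z$ is the only one, and $\tau^j\to z$ uniformly on $K$. Thus
$K=\{z\}$.
\end{proof}

Let $N_k$ be the union of the closed pieces of depth $k$ which meet $T$. By
Lemma~\ref{vertex}, $N_k$ decreases to the set of periodic vertices. The lemma
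also shows that distinct nests have disjoint impressions, unless both
impressions are the same vertex.

\begin{lema}\label{nice}
For almost all of the puzzles there is a finite union $\V$ of pieces which
contains the critical points outside the basin, and whose first return map
$\Phi:\U\to\V$ satisfies the hypotheses of Theorem~\ref{box}.
\end{lema}

\begin{proof}
Let $b$ be the number of these critical points, which we denote by $c,c'$. If
$b=0$, take $\V=\emptyset$. Otherwise it suffices to find one good puzzle among
any $b^2+1$. Fix $k$ so that their sets $N_k$ are disjoint. For each large $n$,
one of these sets misses all the points $R^{n-ki}(c)$ with $0\le i<b$. Take a
puzzle for which this happens infinitely often, and a large such $n$.

Let $\nu(c)$ be the number of $c'$ which share a nest with some $R^j(c)$,
$j\ge1$. By non-renormalizability, $\nu(c)<b$, and $\nu(c')<\nu(c)$ for each
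such $c'$. Put
\[
m_c=n+k-k\nu(c),\qquad V_c=P_{m_c}(c),\qquad\V=\bigcup_cV_c .
\]
Distinct $V_c$ have disjoint closures. By the choice of $n$, the set
$\overline{V_c}$ misses $T_{m_c-k}$. We claim that
\begin{equation}\label{strict}
R^j(\partial V_c)\cap\overline{V_{c'}}=\emptyset\qquad(j\ge1).
\end{equation}
If $j\ge kb$, or if $R^j(c)$ and $c'$ share a nest, then $m_c-j\le m_{c'}-k$,
so $R^j(\partial V_c)\subset T_{m_{c'}-k}$. In the finitely many other cases
the impressions of $R^j(c)$ and $c'$ are disjoint, and \eqref{strict} holds
because $n$ is large.

By \eqref{strict}, the components of $\U$ are pieces whose closures are
disjoint and lie in $\V$. As $n$ is large, the critical points in the basin lie
in every $T_{m_c-k}$. So the critical points of $\Phi$ are among the $c$.
Property (B1) holds because every piece meets the basin. A connected Julia set
as in (B4) would lie in a periodic nest, one of whose images is the nest of a
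critical point. So (B4) holds.

The orbit of $\partial\V$ eventually lies in $T$. So by \eqref{strict} there
are Jordan domains $W_c\supset\overline{V_c}$ which miss $T_{m_c-k}$ and all
forward images of $\partial\V$. Suppose a component $U$ of $\U$ returns onto
$V_c$ at time $j$, and let $\hat U\supset U$ be the corresponding component of
$R^{-j}(W_c)$. The sets $R^i(\hat U)$ with $0\le i<j$ miss $\partial\V$. So
$\hat U\subset\V$, while for $0<i<j$ they miss $\V$ and contain no critical
point. Thus $\hat U$ is a disk, mapped onto $W_c$ with degree at most $\deg R$.
This gives (B2).

For a point $x$ as in (B3), let $Q_j$ be the component of $\Phi^{-j}(\V)$
containing $x$. The maps $\Phi^j|_{Q_j}$ have bounded degree. By the last
paragraph they extend to proper maps of bounded degree from disks in $Q_{j-1}$
onto the domains $W_c$. So the $Q_j$ shrink to $x$. By the distortion theorem
for maps of bounded degree, they have bounded shape, and a definite part of
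their area lies in the basin. Hence $x$ is not a density point of the
complement of the basin, which gives (B3).
\end{proof}

\begin{prop}\label{shrink}
Almost all of the puzzles shrink.
\end{prop}

\begin{proof}
Take a puzzle as in Lemma~\ref{nice}. Fix $m$ so that the components of $\V$
have depth at most $m$ and $T_m$ contains the critical points in the basin. Let
$x$ lie in an impression $K$. By Lemma~\ref{vertex} we may assume that $x$ is
not a vertex. If $x$ visits $\V$ infinitely often, $K$ is a point by
Theorem~\ref{box}(i).

Otherwise we may assume that $x$ never visits $\V$. Then $R^{j-m}$ is univalent
on $P_j(x)$ for all $j\ge m$. The orbit of $x$ cannot converge to the periodic
vertices, which are repelling. So for some $k$ we have $R^j(x)\notin N_k$ for
infinitely many $j$. For these $j$ the set
$P_j(x)\setminus\overline{P_{j+k}(x)}$ is an annulus, isomorphic to one of
finitely many. By Gr\"otzsch's inequality $K$ is a point.
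\end{proof}

\subsection{Quasiconformal rigidity}

\begin{prop}\label{rigid}
If a homeomorphism $\Theta$ of $\C$ conjugates $R$ to a rational map and is
conformal on the basin, then $\Theta$ is quasiconformal.
\end{prop}

\begin{proof}
Keep $T$, $\V$ and $m$ from the last proof. Property \eqref{strict} is
preserved by $\Theta$, so Theorem~\ref{box} applies to both return maps.

At a periodic vertex, $\Theta$ induces a homeomorphism of the quotient tori
which is conformal near the projections of the two rays. Smoothing it away from
these curves and lifting, we get a quasiconformal map near the vertex that
equals $\Theta$ on the joint. Pull it back to the other vertices. Then for each
piece $P$, the map $\Theta|_{\partial P}$ extends quasiconformally near every
boundary point, and hence over $P$. As smooth arcs and points are removable,
$\Theta|_{T_m}$ extends to a quasiconformal homeomorphism $\Theta_m$ of $\C$.

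Call the components of $\bigcup_{j\ge1}R^{-j}(\V)$ \emph{entry domains}. They
are pieces, and those in $\V$ are the components of $\U$. For large $n$
consider the entry domains of depth at most $n$, and the pieces of depth $n$
that lie in no entry domain. Each of these sets which contains no critical
point is mapped univalently, by an iterate of $R$, onto a piece of depth at
most $m$. On it replace $\Theta$ by the corresponding lift of $\Theta_m$. On
each critical entry domain replace $\Theta$ by a fixed quasiconformal map that
agrees with it on the boundary and at the critical points.

The resulting homeomorphisms have uniformly bounded dilatation outside the
critical pieces of depth $n$. Since the puzzle shrinks, they and their inverses
converge uniformly. The limit is quasiconformal off a finite set, hence
everywhere. It agrees with $\Theta$ at the critical points and outside the
entry domains. If $\V=\emptyset$, we are done.

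Otherwise Theorem~\ref{box}(ii) gives a quasiconformal conjugacy $\Theta'$ on
$\V$ that equals $\Theta$ off $\U$. Suppose they agree off $\Phi^{-j}(\V)$, and
let $U$ be a component of $\U$. On $\overline U\setminus\Phi^{-j-1}(\V)$ they
are lifts of one map, and they agree on $\partial U$. This set is a closed disk
minus a null sequence of disks with disjoint closures, so it stays connected
when the critical points are removed. Hence the two lifts coincide. Since the
basin is dense, induction gives $\Theta=\Theta'$ on $\V$. Finally, an iterate
of $R$ maps $\V$ over the Julia set, which is the complement of the basin. So
$\Theta$ is quasiconformal on $\C$.
\end{proof}

\section{The proof of the Main Theorem}

By Proposition~\ref{shrink} we may discard finitely many triples and assume
that all $T^f$ and $T^g$ shrink. In the B\"ottcher coordinate at infinity, the
rays of $T^f_n$ cut a collar of the circle into boxes, each corresponding to a
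part of one piece. So the inverse coordinate extends continuously to the
circle, and $J_f$ is locally connected. The same holds for $J_g$. In particular
the diameters of the holes tend to zero.

From now on $\B$ is the basin of $F$. Let $Z(f,g)$ be the set of maps $G$ that
occur in realizations of $F$.

\subsection{Realizations and geometric gluings}

\begin{lema}\label{extend}
Let $G$ have the form \eqref{form}, and let $h:\B\to\C$ be normalized,
injective and holomorphic, with $Gh=hF$. Suppose that for almost all $T$ the
map $h$ extends continuously along every joint of every $T_n$. Then
$G\in Z(f,g)$, and $G$ is a geometric gluing of $f$ and $g$. If $(G',h')$ is a
second such pair, then $h'h^{-1}$ extends to a quasiconformal conjugacy from
$G$ to $G'$.
\end{lema}

\begin{proof}
Since the degrees agree, $h(\B)$ is completely invariant. So its components are
Fatou components of $G$, and Lemma~\ref{generic} applies to the images of the
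rays. For almost all $T$, therefore, $h$ preserves the exact periods of the
periodic vertices, and sends them to repelling points on no critical orbit.
Distinct cycles of vertices have distinct periods, so $h$ is injective on $T$.
By uniqueness of path lifting it is injective on $T_n$, and
$h(T_n)=G^{-n}(h(T))$.

The embedding $h|_{T_n}$ preserves the cyclic order of the joints around each
disk, and $T_n$ is connected. So it extends to a homeomorphism $H_n$ of $\C$.
Hence $h(T)$ is a puzzle for $G$. Its pieces correspond to those of $T$, with
the same inclusions, dynamics and degrees. A piece contains a critical point
exactly when its degree exceeds one, so $h(T)$ is non-renormalizable by
Lemma~\ref{sep}. By Proposition~\ref{shrink} we may fix $T$ so that $h(T)$
shrinks. Then $H_n$ converges uniformly to a continuous extension of $h$, and
$(G,h)$ is a realization.

Suppose $h(x)=h(y)$ for distinct $x,y\in X$. Points outside $\B$ are mapped
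outside $h(\B)$, so $x,y\in J_f\cup J_g$. At most one vertex is mapped to
$h(x)$. By Lemma~\ref{sep}, a Jordan curve $\Lambda\subset T_n$ misses that
vertex and separates $x$ from $y$. Then $h(x)$ lies in the closures of both
sides of $h(\Lambda)$ but not on $h(\Lambda)$, which is absurd. So $h$ embeds
$X$, and $G$ is a geometric gluing.

For the last claim, choose $T$ so that $h'(T)$ shrinks too. Then
$H_n'H_n^{-1}$ and its inverse converge uniformly. The limit is a conjugacy
extending $h'h^{-1}$, and Proposition~\ref{rigid} applies.
\end{proof}

Every realization of $F$ satisfies these hypotheses, so $Z(f,g)$ consists of
geometric gluings. The converse also holds.

\begin{lema}\label{converse}
Let $G$ be a geometric gluing of $f$ and $g$, scaled so that $\phi$ and $\psi$
define a normalized map on $X$. Then $G\in Z(f,g)\cap\K$. In particular
$Z(f,g)\subset\K$.
\end{lema}

\begin{proof}
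The holes form a null sequence of Jordan domains, and the boundary of a hole
does not disconnect $X$. So the embedding of $X$ extends, hole by hole, to a
homeomorphism $h_0$ of $\C$. Let $U$ be a hole. By the argument principle,
$G|_{h_0(U)}$ covers $h_0(F(U))$ exactly $k_U+1$ times and its exterior $k_U$
times, for some $k_U\ge0$. The origin and the $d_1-d_0$ holes mapped onto $\D$
already account for $d$ zeros of $G$, so every $k_U$ is zero.

We may therefore define homeomorphisms $h_{n+1}$, equal to $h_0$ on $X$ and to
$(G|_{h_0(U)})^{-1}h_nF$ on each hole $U$. Then $Gh_{n+1}=h_nF$, and
$h_{n+1}=h_n$ on $F^{-n}(X)\supset T_n$. Their eventual value on $\B$ satisfies
the hypotheses of Lemma~\ref{extend}, so $G\in Z(f,g)$.

For all but countably many $t$, exactly one external ray of $f$ lands at
$e^{2\pi it}$, because two such rays bound a sector, and the sectors away from
$D_f$ are disjoint for different $t$. Its angle $\theta(t)$ is injective in $t$
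and satisfies $d_1\theta(t)=\theta(d_0t)$. The same holds for $g$. So the proof
of Lemma~\ref{length} applies with $n=\infty$, the middle part of each core now
being a single point. Thus $h_0$ and $h_1$ satisfy (L), and $G\in\K$ by
Lemma~\ref{compact}.
\end{proof}

\subsection{Passing to the limit}

\begin{prop}\label{limit}
Let $(G_n,h_n)$ be realizations of models $E_n$, with $G_n\to G$ in $\K$.
Suppose that either
\begin{itemize}
\item[(a)] the $E_n$ are given by the Capture Lemma with $\epsilon\to0$, or
\item[(b)] the $E_n$ are topological gluings of marked pairs
$(f_n,g_n)\to(f,g)$ in $\mathcal N_{d_1,d_0}\times\mathcal N_{d_2,d_0}$, with
convergent B\"ottcher coordinates at infinity.
\end{itemize}
Then $G\in Z(f,g)$.
\end{prop}

\begin{proof}
We first arrange two properties. The first is that $E_n\to F$ uniformly. The
second is that each joint $a$ of $T$, of period $q$, is a uniform limit of
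paths $a_n$ whose two halves satisfy the equation in (R2) for $E_n^q$. In case
(a) take $a_n=a$. In case (b), perturb a fundamental segment of each periodic
ray and lift it repeatedly by $f_n^q$, using B\"ottcher rays in $D_{f_n}$ and
at infinity. By (R2), each $T^f_k$ is the uniform limit of the corresponding
sets for $f_n$. Since $T^f$ shrinks, the maps $b_{f_n}^{-1}$ are equicontinuous
on $\overline\D$, and so converge uniformly to $b_f^{-1}$. By Rad\'o's theorem
\cite[Theorem 2.11]{Po}, applied to the exteriors, we can choose
$\chi_{f_n}\to\chi_f$ uniformly. By \S7.1 this choice does not affect
$Z(f_n,g_n)$. Doing the same for $g_n$ gives both properties.

Near $S$, in the coordinates of the polynomial planes, the $h_n$ form a normal
family of univalent maps. Pass to a convergent subsequence. The argument for
\eqref{size} shows that the diameter $\delta$ of the image of a disk of $S$
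satisfies $\delta\le C\delta^2$, so the limit is nowhere locally constant. The
relations $G_n^kh_n=h_nE_n^k$ now make the $h_n$ equicontinuous on compact
subsets of $\B$. A further subsequence converges on $\B$ to a normalized map
$h$ with $Gh=hF$. This map is holomorphic and nowhere locally constant. Being a
limit of injections, it is injective.

By Lemma~\ref{generic}, for almost all $T$ and each joint $a$ of $T$, the two
halves of $h\circ a$ land at repelling points. By (R2) the continuous paths
$h_n\circ a_n$ converge uniformly, so $h$ extends continuously along $a$. A
joint $\tilde a$ of $T_k$ is a lift of some $a$ by $F^k$. It contains no
critical point of $F^k$, so it is a uniform limit of lifts $\tilde a_n$ of
$a_n$ by $E_n^k$. The paths $h_n\circ\tilde a_n$ are lifts of $h_n\circ a_n$ by
$G_n^k$, and hence are equicontinuous. So $h$ extends continuously along
$\tilde a$ as well, and Lemma~\ref{extend} applies.
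\end{proof}

\subsection{Existence, uniqueness and continuity}
By \S7.1, the geometric gluings of $f$ and $g$ are, up to scaling, exactly the
elements of $Z(f,g)$.

\emph{Existence.} Apply the Capture Lemma with $\epsilon\to0$. By
Proposition~\ref{hyp} the resulting models have realizations with $G_n\in\K$. A
subsequence converges, and its limit lies in $Z(f,g)$ by
Proposition~\ref{limit}(a).

\emph{Uniqueness.} The set $Z(f,g)\subset\K$ is compact, by
Proposition~\ref{limit}(b) for a constant sequence. Choose $G$ in it for which
$\sum|\alpha_i|^2+\sum|\beta_j|^2$ is largest, and let $G'$ be any element.
Lemma~\ref{extend} gives a quasiconformal conjugacy from $G$ to $G'$ which
fixes $0$ and is tangent to the identity at $\infty$. Its Beltrami coefficient
$\mu$ is $G$-invariant and vanishes on $h(\B)$. For $|t|\,\|\mu\|_\infty<1$,
let $\Theta_t$ be the solution for $t\mu$ with the same normalization. Then
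$(\Theta_tG\Theta_t^{-1},\Theta_th)$ is a realization of $F$. Its zeros
$\Theta_t(\alpha_i)$ and poles $\Theta_t(\beta_j)$ are holomorphic in $t$, and
the sum of their squared moduli is largest at $t=0$. By the maximum principle
they are constant. Taking $t=1$ gives $G'=G$.

\emph{Continuity.} Let $(f_n,g_n)\to(f,g)$, and choose convergent B\"ottcher
coordinates at infinity. The unique elements of the sets $Z(f_n,g_n)$ lie in
$\K$. By Proposition~\ref{limit}(b), their only limit point is the element of
$Z(f,g)$. Hence $\mathcal G(f_n,g_n)\to\mathcal G(f,g)$, and the Main Theorem
is proved. \qed

\begin{thebibliography}{CDKS}

\bibitem[Ah]{Ah} L. V. Ahlfors, \emph{Lectures on quasiconformal mappings},
2nd ed., Amer. Math. Soc., 2006.

\bibitem[CDKS]{CDKS} T. Clark, K. Drach, O. Kozlovski and S. van Strien,
\emph{The dynamics of complex box mappings}, Arnold Math. J. \textbf{8} (2022),
319--410.

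\bibitem[CT]{CT} G. Cui and L. Tan, \emph{A characterization of hyperbolic
rational maps}, Invent. Math. \textbf{183} (2011), 451--516.

\bibitem[DH1]{DH1} A. Douady and J. H. Hubbard, \emph{On the dynamics of
polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985),
287--343.

\bibitem[DH2]{DH2} A. Douady and J. H. Hubbard, \emph{A proof of Thurston's
topological characterization of rational functions}, Acta Math. \textbf{171}
(1993), 263--297.

\bibitem[DS]{DS} K. Drach and D. Schleicher, \emph{Rigidity of Newton
dynamics}, Adv. Math. \textbf{408} (2022), 108591.

\bibitem[EY]{EY} A. Epstein and M. Yampolsky, \emph{Geography of the cubic
connectedness locus: intertwining surgery}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{32} (1999), 151--185.

\bibitem[GM]{GM} L. Goldberg and J. Milnor, \emph{Fixed points of polynomial
maps. Part II. Fixed point portraits}, Ann. Sci. \'Ecole Norm. Sup. (4)
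\textbf{26} (1993), 51--98.

\bibitem[Ka]{Ka} J. Kahn, \emph{Holomorphic removability of Julia sets},
Stony Brook IMS preprint, 1998.

\bibitem[KL]{KL} J. Kahn and M. Lyubich, \emph{The quasi-additivity law in
conformal geometry}, Ann. of Math. (2) \textbf{169} (2009), 561--593.

\bibitem[KSS]{KSS} O. Kozlovski, W. Shen and S. van Strien, \emph{Rigidity for
real polynomials}, Ann. of Math. (2) \textbf{165} (2007), 749--841.

\bibitem[KS]{KS} O. Kozlovski and S. van Strien, \emph{Local connectivity and
quasi-conformal rigidity of non-renormalizable polynomials}, Proc. Lond. Math.
Soc. (3) \textbf{99} (2009), 275--296.

\bibitem[MS]{MS} W. de Melo and S. van Strien, \emph{One-dimensional dynamics},
Springer, 1993.

\bibitem[Mi]{Mi} J. Milnor, \emph{Dynamics in one complex variable}, 3rd ed.,
Princeton University Press, 2006.

\bibitem[Po]{Po} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps},
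Springer, 1992.

\bibitem[RL]{RL} J. Rivera-Letelier, \emph{A connecting lemma for rational maps
satisfying a no-growth condition}, Ergodic Theory Dynam. Systems \textbf{27}
(2007), 595--636.

\bibitem[RY]{RY} P. Roesch and Y. Yin, \emph{Bounded critical Fatou components
are Jordan domains for polynomials}, Sci. China Math. \textbf{65} (2022),
331--358.

\bibitem[SW]{SW} W. Shen and Y. Wang, \emph{Primitive tuning via quasiconformal
surgery}, Israel J. Math. \textbf{245} (2021), 259--293.

\bibitem[Tan]{Tan} L. Tan, \emph{Matings of quadratic polynomials}, Ergodic
Theory Dynam. Systems \textbf{12} (1992), 589--620.

\bibitem[Wu]{Wu} P. Wu, \emph{On the global curve attractor for polynomial
gluing}, arXiv:2605.00633, 2026.

\bibitem[WZ]{WZ} P. Wu and G. Zhang, \emph{Gluing polynomials along the
circle}, arXiv:2511.10042, 2025.

\bibitem[Zh]{Zh} G. Zhang, \emph{Jordan mating is always possible for
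polynomials}, Math. Z. \textbf{306} (2024), no. 4.

\bibitem[ZJ]{ZJ} G. Zhang and Y. Jiang, \emph{Combinatorial characterization of
sub-hyperbolic rational maps}, Adv. Math. \textbf{221} (2009), 1990--2018.

\end{thebibliography}
\end{document}
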